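# Resonance and Breakup of the Dimer: The Localization Transition of the Gaussian-Modulated Harper Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the resonance transition of a Harper lattice with a Gaussian envelope of width σ occurs at the Aubry–André point λ = 1. At the band centre, reflection vanishes at least as a stretched exponential in σ for λ < 1. For λ > 1 the typical transmission is exp[−(8√2/3)σ(ln λ)^{3/2}] to leading order in the exponent. The estimates hold up to the critical region, whose width is shown to be σ^{−2/3} up to logarithms. Off the band centre, wide envelopes block almost every energy at any coupling, although the pass band shrinks at most logarithmically.

Correlations can make an inhomogeneous chain transparent, as in the random dimer model [1] and in Gaussian superlattices [2]. The Harper equation has a metal–insulator transition of apparently different origin at coupling λ = 1 [3,4]. Gómez and Satija [5] proposed a common description. They decimated a symmetric chain to a single dimer, and found numerically that the metal corresponds to a resonant dimer and the insulator to a broken one. Their general model is a Harper potential under a Gaussian envelope, but they analysed mainly the pure Gaussian and pure Harper cases.

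In this letter we prove a quantitative form of this picture for the general model. The closest rigorous transport results known to us concern abruptly cut samples, whose limiting conductance detects absolutely continuous spectrum [6]. They give no control near λ = 1. Nor do they give perfect transmission, which contact resistance generally prevents [7]. We obtain perfect transmission, the exact insulating rate, and the exponent of the window between them.

The model is

$$\psi_{m+1}+\psi_{m-1}+\epsilon_m\psi_m=E\psi_m,\qquad \epsilon_m=\Lambda(m)(zq^m+z^{-1}q^{-m}),\tag{1}$$

with $q=e^{2\pi i\mu}$, $z=e^{2\pi i\theta}$ and, unless stated otherwise, $\Lambda(s)=\lambda e^{-s^2/2\sigma^2}$. Powers of $q$ mean $q^x=e^{2\pi i\mu x}$. The frequency is of bounded type, $\operatorname{dist}(j\mu,\mathbb Z)\ge c/|j|$ for $j\ne0$. Ref. [5] takes the golden mean and $\theta=0$.

The numbers $|q^j\pm1|$ and $|q^j\pm q^{-j}|$ are at least $c/|j|$ for $j\neq0$. The points $q^{2j}$, $|j|\le J$, are $c/J$-separated, so dyadic summation gives, for $0<\kappa\le\frac12$,

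$$\sum_{j\ge1}\frac{e^{-\kappa j}}{|q^j-q^{-j}|}\le \frac C\kappa\ln\frac1\kappa,\qquad \sum_{j\ge1}\frac{e^{-\kappa j}}{j|q^j-q^{-j}|}\le C\ln^2\frac1\kappa.\tag{2}$$

Let $M_I$ be the ordered product of the matrices $A_m=\begin{pmatrix}E-\epsilon_m&-1\\1&0\end{pmatrix}$ over an interval $I$. For $E=2\cos k\in(-2,2)$, put

$$V=\begin{pmatrix}e^{ik}&e^{-ik}\\1&1\end{pmatrix},\quad D=\operatorname{diag}(e^{ik},e^{-ik}),\quad S=\lim_{n\to\infty}D^{-n-1}V^{-1}M_{[-n,n]}VD^{-n},$$

and $b=S_{21}$. For real potentials $S\in SU(1,1)$ and the transmission is $T=1/(1+|b|^2)$, so $-\frac12\ln T=\ln\|S\|+O(1)$. At $E=0$ the matrices $V/\sqrt2$ and $D$ are unitary.

To connect this with the dimer, take $\theta=0$. Let $e,o$ be the even and odd solutions of (1) with $e_0=o_1=1$. Decimating the sites $|m|<n$ leaves the equation $\psi_{n+1}+\bar\gamma_n\psi_{-n}=\bar E_n\psi_n$. Hence

$$\bar E_n-\bar\gamma_n=\frac{e_{n+1}}{e_n},\qquad \bar E_n+\bar\gamma_n=\frac{o_{n+1}}{o_n},\qquad \bar\gamma_n=\frac1{2e_no_n}.$$

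Write $\mathbf e=(e_{n+1},e_n)$ and $\mathbf o=(o_{n+1},o_n)$. Up to signs, the entries of $M_{[-n,n]}$ are $2e_{n+1}o_{n+1}$, $2e_no_n$ and, twice, $e_{n+1}o_n+e_no_{n+1}$. Since the Wronskian is 1,

$$\|M_{[-n,n]}\|_{\rm HS}^2=2+4(\mathbf e\cdot\mathbf o)^2,\qquad \|M_{[-n,n]}\|\ge|\mathbf e|\,|\mathbf o|.\tag{3}$$

The resonance function of Ref. [5] is $f_n=1-\bar\gamma_n^2+\bar E_n(\bar E_n-E+\epsilon_n)$. At $E=0$, Eq. (3) gives

$$\frac{1-T}{T}=|b|^2=\lim_{n\to\infty}\Big(\frac{f_n}{2\bar\gamma_n}\Big)^2 .$$

We therefore call the dimer resonant when $f/\bar\gamma\to0$ as $\sigma\to\infty$, and broken when $\bar\gamma/f\to0$.

Fix $\delta_0>0$. For $0<\delta\le\delta_0$ define

$$\ell=\sigma\sqrt\delta,\qquad X=\ell\delta=\sigma\delta^{3/2}.$$

Until the proof of Theorem 2, constants depend only on $\mu$ and $\delta_0$.

**Theorem 1.** *Let $E=0$, let $\sigma$ be large, and let $X\ge1$.*

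*(a) For every $\lambda\le e^{-\delta}$ and every $\theta$,*
$$\frac{1-T}{T}\le\exp\big(-c\sqrt X+C\ln^{15}\sigma\big).$$

*(b) For $\lambda=e^{\delta}$,*
$$\int_0^1\Big|\ln T+\frac{8\sqrt2}{3}X\Big|\,d\theta\le C\sqrt X\,\ln^{15}\sigma .$$

*(c) For $\lambda=e^\delta$ and the symmetric lattice $\theta=0$,*
$$\frac1\sigma\int_\sigma^{2\sigma}\Big|\ln T_{\sigma'}+\frac{8\sqrt2}{3}\sigma'\delta^{3/2}\Big|\,d\sigma'\le CX^{2/3}\ln^{15}\sigma .$$

*(d) For $\theta$ outside a set of measure $o(1)$, the smallest coupling $\lambda_*$ with $T=\frac12$ satisfies $|\ln\lambda_*|\le\sigma^{-2/3}\ln^{21}\sigma$. Moreover $\frac12\le T\le\frac45$ whenever $0\le\ln(\lambda_*/\lambda)\le c\,\sigma^{-2/3}\ln^{-43}\sigma$.*

Part (d) shows that the transition is neither wider nor narrower than $\sigma^{-2/3}$, up to logarithms. The insulating law cannot hold for every phase. At $\theta=1/4$ the potential is odd and $A_mA_0A_{-m}=-A_0$, so $T=1$ for all $\lambda$.

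The exponent 2/3 is what trap-size scaling [8] suggests, since $X$ compares $\ell$ with the correlation length $1/\delta$. The difficulty is that the Bloch waves degenerate as $\lambda\to1$, so an adiabatic theorem at fixed coupling says nothing about this window. We use instead the solvability of the Harper equation at zero energy, which is known from the Bethe ansatz and the chiral gauge [9]. We extend it to slowly varying complex couplings by repeated averaging in the manner of Neishtadt [10].

**Lemma 1.** *Let $R\ge2$ and $K\ge1$. Suppose $\Lambda$ is analytic, with $|\Lambda|\le K$, in a disc of radius $2R$ centred on the real axis. If $E=0$, $\theta$ is real, and $I$ lies within distance $R$ of the centre, then*
$$\|M_I\|\le K^{|I|}\exp(C\ln^{14}R).$$

*Proof.* We may take the centre to be 0 and $R$ large. Put $L=\ln R$ and $\eta=L^{14}/R$. It suffices to treat $|\Lambda|\le e^{-\eta}$. Indeed, $M_I$ for the profile $t\Lambda/K$ is a polynomial in $t$ of degree at most $|I|$. By the maximum principle, passing from $|t|=e^{-\eta}$ to $t=K$ costs at most a factor $(Ke^\eta)^{|I|}$.

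*Step 1: a first-order equation.* Put $a(s)=iq^{-1/2}\Lambda(s)$. We seek $\phi=e^{G(s,w)}$ and $p(s)$ that nearly solve

$$e^{p(s)}\phi(s+1,qw)-\frac aw\phi(s,qw)=e^{-p(s-1)}\phi(s-1,w/q)+aw\,\phi(s,w/q).\tag{4}$$

Define

$$d_+=G(s+1,qw)-G(s,qw)+p(s),\qquad d_-=G(s-1,w/q)-G(s,w/q)-p(s-1),$$

$$\Psi=d_--d_++\ln(1+awe^{-d_-})-\ln(1-aw^{-1}e^{-d_+}).$$

Then (4) follows from $G(s,qw)-G(s,w/q)=\Psi$. Let $\langle\cdot\rangle$ denote the mean over a circle about the origin. Set $\mathcal Kw^j=w^j/(q^j-q^{-j})$ for $j\ne0$, and $\mathcal K1=0$. We iterate the map

$$(G,p)\mapsto(G',p')=\big(\mathcal K\Psi,\ p+\tfrac12\langle\Psi\rangle\big).$$

Starting from $(0,0)$, the first iterate is $(G_1,0)$, where

$$G_1=-\sum_{j\ge1}\frac{(-aw)^j+(a/w)^j}{j(q^j-q^{-j})}.\tag{5}$$

*Step 2: contraction.* Put $N=\lceil L^3\rceil$, $\rho=R/4N$, $\kappa=\eta/8N$ and $\omega=R/L^8$. Let $\|\cdot\|_r$ be the supremum on

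$$\Omega_r=\{|s|<2R-r\rho\}\times\{|\ln|w||<\eta/2-r\kappa\},\qquad 0\le r\le N+1.$$

By (2), $\|G_1\|_0\le CL^2$. Consider the convex set of analytic pairs with $\|G\|_r\le L^3$ and $\omega\|p\|_r\le1$. After the $s$-disc is shrunk by $\rho$, Cauchy's estimate gives $|d_\pm|\le C\eta L^{-6}$. Since $|aw^{\pm1}|\le e^{-\eta/2}$, the logarithms in $\Psi$ are well defined.

A variation $(\dot G,\dot p)$ produces $\dot\Psi=\chi_-\dot d_--\chi_+\dot d_+$, where

$$\chi_-=\frac1{1+awe^{-d_-}}=\frac{1+O(L^{-6})}{1+aw},\qquad \chi_+=\frac1{1-aw^{-1}e^{-d_+}}=\frac{1+O(L^{-6})}{1-a/w}.$$

On every circle of the annulus,

$$\langle|\chi_\pm|\rangle\le CL,\qquad \langle\chi_\pm\rangle=1+O(L^{-5}).$$

The first bound is what keeps the estimate effective near criticality, where $\sup|\chi_\pm|$ can be of order $1/\eta$. We bound the Laurent coefficients of $\dot\Psi$ by its $L^1$ norms on circles and use (2):

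$$\|\dot G'\|_{r+1}\le C\kappa^{-1}L^2\big(\rho^{-1}\|\dot G\|_r+\|\dot p\|_r\big).$$

In $\dot p'$, the terms containing $\dot p$ are $\dot p(s)-\frac12\langle\chi_+\rangle\dot p(s)-\frac12\langle\chi_-\rangle\dot p(s-1)$, which nearly cancel. Thus

$$\|\dot p'\|_{r+1}\le CL\rho^{-1}\|\dot G\|_r+CL^{-5}\|\dot p\|_r.$$

Substituting the parameters gives

$$\|\dot G'\|_{r+1}+\omega\|\dot p'\|_{r+1}\le CL^{-4}\|\dot G\|_r+CL^{-1}\omega\|\dot p\|_r .$$

In the norm $\|G\|+\omega\|p\|$, the second iterate therefore differs from the first by $O(L^{-2})$. Each later difference gains a factor $1/e$, and the iterates stay in the convex set.

Let $(G,p)$ be the $N$th iterate. Then $G=G_1+O(L^{-2})$ and $|p|\le1/\omega$. Since $\Psi=G'(s,qw)-G'(s,w/q)+2(p'-p)$, Eq. (4) holds with error $e^{CL^2-N}$ for $|s|<3R/2$ and $|\ln|w||<\eta/4$. We write $\simeq$ for equality up to $O(e^{-cL^3})$. Such errors absorb factors $e^{CL^2}$, including powers of $R$.

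*Step 3: return to the lattice.* Expand $\phi=\sum_j\phi_j(s)w^j$ and set

$$u(s,z)=\sum_j q^{j^2/2}\phi_j(s)z^j,\qquad \beta=ie^{p}.$$

Then $|u|\le e^{CL^2}$ for $|\ln|z||\le\eta/8$. Multiplying the coefficient of $w^j$ in (4) by $iq^{j^2/2}z^j$ and summing gives

$$\beta(s)u(s+1,qz)+\beta(s-1)^{-1}u(s-1,z/q)+\Lambda(s)(z+z^{-1})u(s,z)\simeq0 .$$

Repeat the construction with $(\mu,i)$ replaced by $(-\mu,-i)$, so that $\tilde a=-qa$. This gives a second approximate solution $\tilde u=\sum_j q^{-j^2/2}\tilde\phi_jz^{-j}$, with $\tilde\beta=-ie^{\tilde p}$. Define

$$Q(s,z)=\begin{pmatrix}\beta(s-1)u(s,z)&\tilde\beta(s-1)\tilde u(s,z)\\u(s-1,z/q)&\tilde u(s-1,z/q)\end{pmatrix}.$$

If $A(s,z)$ is the one-step matrix with potential $\Lambda(s)(z+z^{-1})$, then

$$A(s,z)Q(s,z)\simeq Q(s+1,qz)\operatorname{diag}\big(\beta(s-1),\tilde\beta(s-1)\big).\tag{6}$$

*Step 4: the Wronskian.* Let $W=\det Q=\sum_j W_j(s)z^j$. The factors $q^{\pm j^2/2}$ cancel in its mean:

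$$W_0=\beta(s-1)\langle\phi(s,qw)\tilde\phi(s-1,1/w)\rangle-\tilde\beta(s-1)\langle\phi(s-1,w/q)\tilde\phi(s,1/w)\rangle .$$

Eq. (5) and its counterpart for $\tilde G_1$ give

$$G_1(s,qw)+\tilde G_1(s,1/w)=-\ln(1-a/w),$$
$$G_1(s,w/q)+\tilde G_1(s,1/w)=-\ln(1+aw).$$

Shifting $s$ by 1 changes $G_1$ and $\tilde G_1$ by $O(L^2/R)$. Hence

$$W_0=i\Big\langle\frac{1+O(L^{-2})}{1-a/w}\Big\rangle+i\Big\langle\frac{1+O(L^{-2})}{1+aw}\Big\rangle=2i+O(1/L).$$

For the other modes, take determinants in (6):

$$(1-q^j)W_j(s)\simeq q^j\big[e^{(p+\tilde p)(s-1)}W_j(s+1)-W_j(s)\big].$$

Suppose $0<|j|\le R/L^{10}$. By Cauchy's estimate, shrinking the disc by $\rho/2$ multiplies $\sup|W_j|$ by at most $C|j|(\rho^{-1}+\omega^{-1})\le1/e$, up to negligible errors. After $N$ repetitions, $W_j\simeq0$ on $|s|\le5R/4$. For larger $|j|$, the bound $|W_j|\le e^{CL^2-\eta|j|/8}$ makes the total contribution negligible.

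Thus $W=2i+O(1/L)$ on $|z|=1$, and $\|Q^{\pm1}\|\le e^{CL^2}$. By (6), each conjugated one-step matrix has norm at most $1+C/\omega$. Multiplying at most $2R+1$ of them gives $\|M_I\|\le e^{CL^8}$. ∎

We now apply this to Gaussian profiles. Put $\mathcal E=\sqrt X\ln^{15}\sigma$.

**Lemma 2.** *Let $E=0$ and $X\ge1$.*

*(i) If $\Lambda(s)=te^{-\alpha s^2/\sigma^2}$ with $t,\alpha\in\mathbb C$ and $|\alpha|\le1$, then for $I\subset[-10\ell,10\ell]$,*
$$\ln\|M_I\|\le\sum_{m\in I}\ln^+|\Lambda(m)|+C\mathcal E.\tag{7}$$

*(ii) If $\Lambda(s)=te^{-(s-s_0)^2/2\sigma^2}$ with complex $|t|\le e^\delta$ and $|s_0|\le\ell$, then $\ln\|M_I\|\le C\ln^{15}\sigma$ for $I$ outside $[-10\ell,10\ell]$.*

*In particular, (7) holds for every $I$ when $\alpha=\frac12$ and $|t|\le e^\delta$.*

*Proof.* For (i), use Lemma 1 on $O(\sqrt X)$ blocks with $R=\ell/\sqrt X$. On each disc, $\ln|\Lambda|$ varies by at most $CR\delta/\ell$. Summed over $O(\ell)$ sites, this error is $O(R\delta)=O(\sqrt X)$.

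For (ii), we have $|\Lambda|\le1$ when $|\operatorname{Re}s|\ge8\ell$ and $|\operatorname{Im}s|\le|\operatorname{Re}s|/2$. Cover $10\ell\le|m|\le\sigma^2$ by $O(\ln\sigma)$ blocks, each with $R$ equal to one tenth of the distance of its centre from 0. Beyond $\sigma^2$, use $\|A_m\|\le1+2|\Lambda(m)|$. ∎

In the metal, reflection is small because translating the envelope forces $b$ to oscillate. A similar balance of small divisors and analyticity governs exponentially small separatrix splitting [11].

*Proof of Theorem 1(a).* Let $b(t,z,s_0)$ correspond to the profile in Lemma 2(ii). It is entire in $t$ and $s_0$. Replacing $(z,s_0)$ by $(z/q,s_0+1)$ translates the potential by one site and replaces $S$ by $D^{-1}SD$. Therefore

$$b(t,z/q,s_0+1)=-b(t,z,s_0).\tag{8}$$

Take $|t|=e^{-\delta/2}$, $|z|=1$, $0\le\operatorname{Re}s_0\le1$ and $|\operatorname{Im}s_0|\le\ell/2$. Then $|\Lambda|\le1$ in the strip $|\operatorname{Im}s|\le\ell/2$. Apply Lemma 1 on $O(1)$ central blocks with $R=\ell/4$, and Lemma 2(ii) outside them. This gives $|b|\le B:=e^{C\ln^{15}\sigma}$.

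Expand

$$b=\sum_{n\ge1}\sum_{|j|\le n}t^nz^jb_{nj}(s_0).$$

Cauchy's estimate gives $|b_{nj}|\le Be^{n\delta/2}$ for $|\operatorname{Im}s_0|\le\ell/2$. By (8), $b_{nj}$ is a Fourier series in $s_0$ with frequencies in $j\mu+\frac12+\mathbb Z$, all of modulus at least $c/n$. Shifting contours yields $|b_{nj}(0)|\le CBe^{n\delta/2-c\ell/n}$. For $\lambda\le e^{-\delta}$ it follows that

$$|b|\le CB\sum_{n\ge1}n\,e^{-n\delta/2-c\ell/n}\le CB\,\delta^{-2}e^{-\sqrt{cX}},$$

because $n\delta/4+c\ell/n\ge\sqrt{cX}$. Since $\delta\ge\sigma^{-2/3}$, this proves (a). ∎

In the insulator, the rate comes from the sites where $\Lambda>1$:

$$\sum_m\ln^+\Lambda(m)=\sum_m\Big(\delta-\frac{m^2}{2\sigma^2}\Big)_+=\frac{4\sqrt2}3X+O(1).\tag{9}$$

*Proof of Theorem 1(b).* Lemma 2 gives $\ln\|S\|\le\frac{4\sqrt2}3X+C\mathcal E$ for every phase.

For the lower bound we use Herman's argument [12]. Let $I=\{m:\Lambda(m)\ge1\}$. The upper left entry of $M_I$ is a Laurent polynomial in $z$ whose leading coefficient has modulus $\prod_I\Lambda(m)$. Jensen's formula gives $\int\ln\|M_I\|\,d\theta\ge\sum_I\ln\Lambda(m)$.

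The two outer products have logarithmic norm $O(\mathcal E)$ by Lemma 2. So do their inverses, since the determinants are 1. Hence $\int\ln\|S\|\,d\theta\ge\frac{4\sqrt2}3X-C\mathcal E$. Together with the pointwise upper bound, this proves (b). ∎

For the symmetric lattice we cannot average over the phase. We interpolate instead from the pure Harper equation.

**Lemma 3.** *Let $E=\theta=0$ and $\Lambda\equiv e^\delta$, with $n\ge2$ and $n\delta\ge1$. Then $\ln\|M_{[-n,n]}\|\ge2n\delta-C\ln^2n$.*

*Proof.* Put $a=q^{-1/2}e^{-\delta}$ and $\phi=\exp\mathcal K[\ln(1+aw)-\ln(1+a/w)]$. Then

$$h(w):=(1+a/w)\phi(qw)=(1+aw)\phi(w/q).$$

By (2), $\phi$ and $1/h$ are bounded by $e^{C\ln^2n}$ on $|\ln|w||\le\delta-1/8n$. For $r=0,1$, expand $w^r/h=\sum_j c_jw^j$ and set

$$Y(w)=\phi(w)\sum_j\frac{c_jw^j}{q^j+q^{-j}}.$$

This function is bounded by $e^{C\ln^2n}$ on $|\ln|w||\le\delta-1/4n$, and it satisfies

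$$(1+a/w)Y(qw)+(1+aw)Y(w/q)=w^r.$$

In terms of its Laurent coefficients, $g_m=e^{-\delta}q^{(m^2-r^2)/2}Y_m$ solves $g_{m+1}+g_{m-1}+\epsilon_mg_m=\delta_{mr}$. Moreover $|g_m|\le e^{C\ln^2n-n\delta}$ for $|m|=n,n+1$.

Green's identity on $[-n,n]$, applied to $e$ with $r=0$ and to $o$ with $r=1$, now gives $|\mathbf e|,|\mathbf o|\ge e^{n\delta-C\ln^2n}$. The claim follows from (3). ∎

*Proof of Theorem 1(c).* For an integer $n\in[\ell,3\ell]$, let $I=[-n,n]$ and $\Lambda_\tau(s)=\exp[\delta(1-\tau s^2/n^2)]$ with $|\tau|<1$. Then $|\Lambda_\tau|\ge1$ on $I$. By Lemma 2(i),

$$v(\tau)=\sum_{m\in I}\ln|\Lambda_\tau(m)|+C\mathcal E-\ln\|M_I(\tau)\|$$

is nonnegative and superharmonic. By Lemma 3, $v(0)=O(\mathcal E)$.

Any nonnegative superharmonic function on the unit disc satisfies

$$\int_{1-2\varepsilon}^{1-\varepsilon}v(\tau)\,d\tau\le Cv(0),\qquad 0<\varepsilon\le\tfrac14.\tag{10}$$

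By the Riesz representation, it suffices to check this for Poisson kernels and Green functions. The former are at most $2/\varepsilon$ on the interval. A Green function with pole $\zeta$, where $d=1-|\zeta|$, is at least $d$ at the origin and at most $\frac12\ln(1+8d\varepsilon/|\tau-\zeta|^2)$ on the interval. Its integral is $O(d)$. For $d\le\varepsilon/2$ this follows from $|\tau-\zeta|\ge\varepsilon/2$, and otherwise by integrating the bound over the whole line.

A real $\tau\in[1-2\varepsilon,1-\varepsilon]$ gives the Gaussian of width $\sigma'=n/\sqrt{2\delta\tau}$. The sites outside $I$ contribute $O(\varepsilon^2X+1)$ to the sum (9). Lemma 2 therefore gives

$$\Big|\ln\|S\|-\frac{4\sqrt2}3\sigma'\delta^{3/2}\Big|\le v(\tau)+C\varepsilon^2X+C\mathcal E.$$

Take $\varepsilon=X^{-1/6}/4$. By (10), the mean of the right side over the interval is $O(X^{2/3}\ln^{15}\sigma)$. The corresponding intervals of $\sigma'$ have length comparable to $\varepsilon\sigma$, and $O(1/\varepsilon)$ choices of $n$ cover $[\sigma,2\sigma]$. ∎

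*Proof of Theorem 1(d).* Put $\delta_1=\sigma^{-2/3}\ln^{21}\sigma$. Parts (a) and (b) with $\delta=\delta_1$ show that $x_*=\ln\lambda_*$ lies in $[-\delta_1,\delta_1]$, outside a set of phases of measure $O(\ln^{-3/4}\sigma)$.

Regard $b$ as a function of $x=\ln\lambda$. Lemma 2 with $\delta=10\delta_1$ bounds it by $\exp(\ln^{32}\sigma)$ on the complex disc $|x-x_*|\le9\delta_1$. Its Taylor polynomial of degree $d=\lceil\ln^{32}\sigma\rceil$ thus approximates it within $o(1)$ on $[x_*-\delta_1,x_*]$.

On this interval $|b|\le1$, with equality at $x_*$. Markov's inequality bounds the derivative of the polynomial by $Cd^2/\delta_1$. Hence $\frac12\le|b|\le1$ for $0\le x_*-x\le c\delta_1/d^2$. ∎

We turn to other energies. Let $\mathcal L(E,t)$ and $\mathcal N_t(E)$ be the Lyapunov exponent and integrated density of states for the constant profile $\Lambda\equiv t$. Define

$$\Gamma(E)=\int_{\mathbb R}\mathcal L\big(E,\lambda e^{-x^2/2}\big)\,dx.$$

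**Theorem 2.** *Fix $\lambda>0$ and $\theta$.*

*(a) As $\sigma\to\infty$, $-(\ln T)/2\sigma\to\Gamma$ in $L^1$ on compact subsets of $(-2,2)$, and $\Gamma(E)>0$ for almost every $E$.*

*(b) If $\lambda<1$ and $\sigma\ge2$, then $1-T\le C_{\lambda,\mu}(|E|+\sigma^{-1})^2\ln^2\sigma$.*

Thus the envelope does not simply drop out as $\sigma\to\infty$. Even for $\lambda<1$, almost every energy meets a spectral gap somewhere along it.

*Proof of (a).* The convergence follows the method of Ref. [13]. On compact energy sets, the sites $|m|>x_0\sigma$ change $\ln\|S\|$ by at most $C+C\sigma\int_{x_0}^\infty e^{-x^2/2}dx$. Also $\mathcal L(E,t)\le Ct$. It therefore suffices to treat $I=[-x_0\sigma,x_0\sigma]$ and then let $x_0\to\infty$.

Up to sign, each entry of $M_I$ is the characteristic polynomial of the Hamiltonian on $I$, with at most two end sites removed. Apply equidistribution of $m\mu$ to the traces of its powers. This shows that its eigenvalue counting measure, divided by $\sigma$, converges weakly to $\int_{-x_0}^{x_0}d\mathcal N_{\lambda e^{-x^2/2}}\,dx$.

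The map $E'\mapsto\ln|\cdot-E'|$ is continuous into $L^1_{\rm loc}$, so the logarithmic potentials converge in $L^1_{\rm loc}$. The Thouless formula $\mathcal L(E,t)=\int\ln|E-E'|\,d\mathcal N_t(E')$ identifies the limit. It is the same for all four entries, and hence for $\sigma^{-1}\ln\|M_I\|$.

For positivity we use Puig's theorem [14]. For Diophantine $\mu$ and all sufficiently small $t>0$, each value $j\mu \bmod 1$, $j\ne0$, is taken by $\mathcal N_t$ on an open gap.

Suppose $\Gamma(E)=0$. Then $E$ lies in no gap for $0<t<\lambda$, since otherwise $\mathcal L>0$ on an interval of couplings. It follows that $\mathcal N_t(E)=\mathcal N_0(E)$ for all $t$ below a threshold independent of $E$. If not, this continuous function of $t$ would cross a gap label. The gap edges are Lipschitz in $t$, so the midpoint of that gap would pass through $E$.

Now suppose $\Gamma=0$ on a set of positive measure. By Fubini's theorem there is a small $t>0$ with $\mathcal L(E,t)=0$ almost everywhere on that set. The function $w_t(\zeta)=\int\ln(\zeta-E')\,d\mathcal N_t(E')$ has boundary values $\mathcal L+i\pi(1-\mathcal N_t)$. The bounded analytic function $e^{i(w_t-w_0)}-1$ on the upper half-plane therefore vanishes on a boundary set of positive measure. It must vanish identically, so $\mathcal N_t=\mathcal N_0$. This contradicts $\int E^2d\mathcal N_t=2+2t^2$. ∎

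*Proof of (b).* For constant $\Lambda=t$, the pair $(G_1,0)$ solves (4) exactly. Steps 3 and 4 give a matrix $Q_0(t,z)$, analytic for $|t|e^{|\ln|z||}<1$, with $\det Q_0=2i$. It conjugates the zero-energy transfer matrix to $D_0=\operatorname{diag}(i,-i)$. Its columns are complex conjugates for real $t$ and $|z|=1$, and $Q_0(0,z)=V|_{E=0}$.

Put $\varepsilon=|E|+1/\sigma$. We may assume that $\varepsilon\ln\sigma$ is small. Conjugation by $Q_0(\Lambda(s),z)$ turns the one-step matrix at energy $E$ into $D_0e^{F(s,z)}$. For suitable $c,h>0$,

$$\|F\|:=\sum_je^{h|j|}\sup_{|\operatorname{Im}s|<c\sigma}\|F_j(s)\|\le C\varepsilon,$$

and $F\in su(1,1)$ for real $s$ and $|z|=1$.

Let $J=\lceil3h^{-1}\ln\sigma\rceil$. Let $F^*$ consist of the modes $|j|\le J$ of $F$, without the diagonal part of $F_0$. Solve

$$D_0^{-1}Z(s,qz)D_0-Z(s,z)=F^*$$

mode by mode. The divisors are $\pm q^j-1$, so $\|Z\|\le CJ\|F^*\|$, and $Z$ has the same reality property as $F$.

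Conjugate by $e^Z$ and narrow the strip by $\rho$. This replaces $F$ by $F-F^*+O((\varepsilon+\rho^{-1})\|Z\|)$. With $\rho$ a small multiple of $\sigma/\ln\sigma$, each step reduces $\|F^*\|$ by a factor $e$.

After $\lceil3\ln\sigma\rceil$ steps, the one-step matrices at real arguments are diagonal and unitary up to $O(\sigma^{-3})$. The additional conjugation is $1+O(\varepsilon J)$. Multiply over $|m|\le\sigma^{3/2}$, beyond which the potential is negligible. Since $V=V|_{E=0}+O(|E|)$, we obtain $\|S\|\le1+C\varepsilon J$. Hence $|b|\le C\varepsilon\ln\sigma$. ∎

In the random dimer model [1], transparency is tied to one resonant energy. Here the band centre plays that role, and the resonance is lost at the Anderson threshold of the underlying Harper equation. This gives a rigorous form of the unification proposed in Ref. [5], together with its critical scaling. The logarithmic powers above are not optimized, and we do not claim that $\sqrt X$ in Theorem 1(a) is optimal. The precise form of $T$ inside the critical window, and a matching upper bound on the width of the pass band, are not determined here.
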